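\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Inevitable Cycles of Iterated Abelian Lifts and Short Words in the Derived Series of a Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length of a shortest nontrivial word in the $n$-th derived subgroup of a free group grows exponentially in $n$. Elkasapy and Thom showed that the growth rate lies between $3$ and $(3+\sqrt{17})/2=3.561\ldots$, but it has remained open whether either value is the true rate. In this paper, it is proved that neither is: the rate lies between $3.18$ and $1+\sqrt5=3.236\ldots$. The words are treated as inevitable cycles of iterated abelian lifts of a graph, and the theta subgraphs which induce them are followed through successive lifts. The upper bound comes from an explicit self-map of the complete graph $K_4$, and the lower bound from an analysis of subgraphs of rank three. It is also shown that two, three, and four maximal abelian lifts multiply the girth of every graph by at least $10$, $30$, and $100$, and that these constants are best possible. Shorter laws for finite solvable groups are obtained as an application. The exact growth rate is not determined.
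\end{abstract}

\section{Introduction}

Let $F$ be the free group on $a,b$, and let $F^{(0)}=F$ and $F^{(n+1)}=[F^{(n)},F^{(n)}]$ be its derived series. Let $\beta(n)$ denote the length of a shortest nontrivial word in $F^{(n)}$. This is the girth of the free solvable group of derived length $n$, and also the length of a shortest two-variable law for all solvable groups of that derived length.

Nested commutators give $\beta(n)\le4^n$. Conder, Exoo, and Jajcay \cite{CEJ} studied such bounds as obstructions to constructing Cayley graphs of large girth. Elkasapy and Thom \cite{ET} proved that $\rho=\lim_n\beta(n)^{1/n}$ exists and that
\begin{equation}\label{eq:old}
3\le\rho\le\frac{3+\sqrt{17}}2=3.561\ldots.
\end{equation}
Their upper bound iterates an endomorphism of $F$ with image in $F^{(1)}$, and they remarked that they saw no way to improve it. Their lower bound says that passing from a normal subgroup to its commutator subgroup at least triples the girth. Elkasapy \cite{E} later improved the corresponding construction for the lower central series. To our knowledge, (\ref{eq:old}) has remained the best estimate for the derived series.

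A single abelian step is well understood in coding theory. Some closed walks of a protograph give cycles in a quasi-cyclic lift whatever shift values are chosen. Building on Kelley and Walker \cite{KW}, Park, Hong, No, and Shin \cite{PHNS} showed that the shortest of these \emph{inevitable cycles} are induced by theta and dumbbell subgraphs. Friedman, Izsak, and Silberman \cite{FIS} proved the same description for what they call abelian girth, and deduced the factor $3$ for arbitrary graphs.

In this paper, the idea of \cite{PHNS} is applied repeatedly. The short cycles of the next lift come from theta subgraphs of the current lift, so we ask which subgraphs of the base induce those theta graphs. This leads to subgraphs of rank three, and one of them, the subdivided $K_4$, turns out to reproduce itself. The main result is
\begin{equation}\label{eq:new}
3.18\le\rho\le1+\sqrt5=3.236\ldots.
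\end{equation}
Thus neither bound in (\ref{eq:old}) is sharp, and the interval is reduced to about one tenth of its length. We fall short of the exact value of $\rho$. The extremal problem for at most four lifts is solved exactly.

Section \ref{sec:prelim} sets up lifts and inevitable cycles. Theta subgraphs of a lift are bounded in Section \ref{sec:theta}, and the self-map of $K_4$ is constructed in Section \ref{sec:map}. Section \ref{sec:three} treats subgraphs of rank three. In Section \ref{sec:words}, (\ref{eq:new}) is derived and applied to laws. Section \ref{sec:concl} concludes the paper.

\section{Inevitable Cycles of Iterated Abelian Lifts}\label{sec:prelim}

\subsection{Abelian Lifts}

Graphs may be infinite and may have loops and multiple edges. The base graph $X$ is always connected. For a finite subgraph $G$, not necessarily connected, $|G|$ is its number of edges and its \emph{rank} is the dimension of its cycle space. Let
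\[
v_k(X)=\min\{|G|: G\subseteq X\text{ has rank at least }k\},
\]
with $\min\emptyset=\infty$. In particular, $v_1(X)$ is the girth.

The reverse of a walk $W$ is written $\bar W$. A walk is \emph{non-reversing} if no edge is immediately followed by its reverse. A nonempty closed walk with this property in the cyclic sense is called a \emph{tailless non-reversing closed (TNC) walk}, as in \cite{PHNS}. The \emph{support} of a walk is the subgraph formed by the edges it uses. Its \emph{flow} assigns to each oriented edge the number of forward traversals minus the number of backward traversals.

\begin{definition}
The \emph{maximal abelian lift} $X^{(1)}$ is the covering graph of $X$ which corresponds to the commutator subgroup of $\pi_1(X)$. Put $X^{(0)}=X$ and $X^{(n+1)}=(X^{(n)})^{(1)}$, and let $g_n(X)$ be the girth of $X^{(n)}$.
\end{definition}

Two walks from the same vertex of $X$, lifted from the same vertex of $X^{(1)}$, end together if and only if they have the same flow. This standard criterion also underlies \cite{DLS}. The graph $X^{(n)}$ corresponds to $\pi_1(X)^{(n)}$. Hence $g_n(X)$ is the least length of a closed walk in $X$ which represents, up to conjugacy, a nontrivial element of $\pi_1(X)^{(n)}$. For the graph with one vertex and two loops, $g_n=\beta(n)$.

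\subsection{Inevitable Cycles}

A closed walk in $\pi_1(X)^{(n)}$ stays closed after any $n$ successive lifts with abelian groups, for example after $n$ quasi-cyclic lifts. In this sense $g_n(X)$ is the length of a shortest inevitable cycle for $n$ lifts. A TNC walk of zero flow is called \emph{abelian-forcing} \cite{KW}. Every cycle of $X^{(1)}$ projects to such a walk.

\begin{definition}
A \emph{theta graph} consists of two vertices joined by three internally disjoint paths $X_1,X_2,X_3$. Its \emph{hexagon} is the abelian-forcing walk $X_1\bar X_2X_3\bar X_1X_2\bar X_3$.
\end{definition}

The hexagon is the inevitable cycle of the theta graph in \cite[Lemma 4]{PHNS}. It uses every edge exactly twice. Up to rotation and reversal, it does not depend on the order of the three paths. The next two lemmas are forms of facts in \cite{KW,PHNS,FIS}.

\begin{lemma}\label{lem:basic}
An abelian-forcing walk uses each edge an even number of times, and its support has rank at least two. Hence $g_1(X)\ge2v_2(X)$.
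\end{lemma}
\begin{proof}
The first claim follows from zero flow. The walk is a nontrivial element of the commutator subgroup of the fundamental group of its support, so this group is not cyclic.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $W$ be an abelian-forcing walk in a connected graph $G$ of rank two. Suppose that the edges used at least four times contain no cycle. Then $W$ is conjugate to the commutator of a basis of $\pi_1(G)$. If $G$ is a theta graph, then $W$ is its hexagon.
\end{lemma}
\begin{proof}
Extend these edges to a spanning tree. The two remaining edges define a basis $x,y$. In this basis $W$ reads a nonempty cyclically reduced word with zero exponent sums, in which each generator occurs at most twice. Such a word is conjugate to $[x,y]^{\pm1}$. In a theta graph the basis may be written as $X_1\bar X_2$, $X_3\bar X_2$, and its commutator reduces to the hexagon.
\end{proof}

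\section{Theta Subgraphs of Abelian Lifts}\label{sec:theta}

By Lemma \ref{lem:basic}, two lifts are controlled by $v_2(X^{(1)})$. In this section, that quantity is bounded in terms of $v_k=v_k(X)$.

\begin{lemma}\label{lem:planar}
We have $v_2\ge\frac32v_1$ and $v_3\ge2v_1$.
\end{lemma}
\begin{proof}
A graph of rank $k\in\{2,3\}$ is planar and has $k+1$ faces. The boundary of each face contains a cycle, and each edge lies on at most two faces. Thus $2v_k\ge(k+1)v_1$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $\Gamma\subseteq X^{(1)}$ be a theta graph whose projection $G\subseteq X$ has rank two. Then $|\Gamma|\ge3v_2+v_1$. If $G$ is a theta graph, then $|\Gamma|\ge3|G|+v_1$.
\end{lemma}
\begin{proof}
Let $Q_1,Q_2,Q_3$ be the projections of the three paths of $\Gamma$. The walks $W_{ij}=Q_i\bar Q_j$, $i<j$, are abelian-forcing, and their lengths add up to $2|\Gamma|$.

Put $\pi=\pi_1(G)$. The group $\pi^{(1)}/[\pi^{(1)},\pi]$ is infinite cyclic, and the commutator of any basis generates it. Since $W_{12}W_{23}=W_{13}$ in $\pi$, one of the three walks has even image in this group. By Lemma \ref{lem:comm}, that walk uses every edge of some cycle at least four times. Lemma \ref{lem:basic} now gives $2|\Gamma|\ge6v_2+2v_1$. If $G$ is a theta graph, each $W_{ij}$ has support $G$, so $v_2$ can be replaced by $|G|$.
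\end{proof}

\begin{theorem}\label{thm:theta}
For every graph $X$,
\[
v_2(X^{(1)})\ge\min\{2v_3+v_1,\;3v_2+v_1,\;v_3+2v_2\}.
\]
\end{theorem}
\begin{proof}
A subgraph of rank at least two contains two edge-disjoint cycles or a theta graph. Two edge-disjoint cycles of $X^{(1)}$ have at least $4v_2\ge3v_2+v_1$ edges. So let $\Gamma\subseteq X^{(1)}$ be a theta graph. By Lemmas \ref{lem:basic} and \ref{lem:ranktwo}, we may assume that its projection $G$ has rank at least three.

The three paths of $\Gamma$ project to distinct non-reversing walks $Q_1,Q_2,Q_3$ with the same endpoints and the same flow $f$. Let $Q$ be the set of edges on which $f\ne0$. Each edge of $Q$ is used by all three walks. Any other edge is used an even number of times by each walk. Therefore
\begin{equation}\label{eq:one}
|\Gamma|\ge2|G|+|Q|\ge2v_3+|Q|.
\end{equation}
If $Q$ contains a cycle, then $|\Gamma|\ge2v_3+v_1$.

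Otherwise $Q$ is a forest. Then $f$ is the flow of the unique path in $Q$ between the two endpoints, so $Q$ is that path, possibly empty. At most one of the three walks equals $Q$. Say $Q_1,Q_2\ne Q$. For $i=1,2$, the closed walk $Q_i\bar Q$ is homotopically nontrivial, has zero flow, and lies in the support of $Q_i$. That support therefore has rank at least two, and $Q_i$ has length at least $2v_2-|Q|$. Since $Q_3$ has length at least $|Q|$, we obtain $|\Gamma|\ge4v_2-|Q|$. Averaging this with (\ref{eq:one}) gives $|\Gamma|\ge v_3+2v_2$.
\end{proof}

\begin{theorem}\label{thm:ten}
For every graph $X$, the girths $g_1(X),g_2(X),g_3(X),g_4(X)$ are at least $3$, $10$, $30$, $100$ times $g_0(X)$, respectively.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:basic} and \ref{lem:planar} give the known bound $g_1\ge3g_0$. By Lemma \ref{lem:planar}, each of the three terms in Theorem \ref{thm:theta} is at least $5v_1$. Hence $g_2(X)\ge2v_2(X^{(1)})\ge10g_0(X)$. The other two bounds follow by applying these to $X^{(2)}$.
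\end{proof}

\section{Construction of Short Inevitable Cycles From a Self-Map of $K_4$}\label{sec:map}

Let $K$ be the complete graph on $\{p,q,r,s\}$, and write walks as sequences of vertices. Define $\varphi:K\to K$ by $\varphi(p)=\varphi(r)=r$, $\varphi(q)=\varphi(s)=s$, and
\begin{equation}\label{eq:map}
\begin{aligned}
pq&\mapsto rps,&\qquad qr&\mapsto sqpr,&\qquad pr&\mapsto rsqpsr,\\
rs&\mapsto rqs,&ps&\mapsto rqps,&qs&\mapsto srqprs.
\end{aligned}
\end{equation}
Reversed edges are sent to reversed walks.

The graph $K^{(1)}$ is the Laves graph. It is known in crystallography to contain cages which are theta graphs with three paths of length five \cite{DOY}. Two adjacent cages form a subdivided $K_4$, and (\ref{eq:map}) is the projection of this subgraph to $K$. The proofs below use only (\ref{eq:map}).

\begin{lemma}\label{lem:phi}
The map $\varphi$ induces an injective endomorphism of $\pi=\pi_1(K,r)$, and $\varphi(\pi^{(j)})\subseteq\pi^{(j+1)}$ for all $j\ge0$.
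\end{lemma}
\begin{proof}
The six walks in (\ref{eq:map}) are non-reversing. The images of the three edges leaving a vertex start with three different edges:
\begin{align*}
(pq,ps,pr)&\to(rp,rq,rs),&(qp,qr,qs)&\to(sp,sq,sr),\\
(rq,rs,rp)&\to(rp,rq,rs),&(sp,sr,sq)&\to(sp,sq,sr).
\end{align*}
Hence non-reversing walks are sent to non-reversing walks, which proves injectivity. In the basis $x=rpqr$, $y=rqsr$, $z=rspr$, with $[u,v]=uvu^{-1}v^{-1}$, substitution gives
\[
\varphi(x)=[z,xy],\qquad\varphi(y)=[x,y],\qquad\varphi(z)=[y,zx].
\]
Thus $\varphi(\pi)\subseteq\pi^{(1)}$, and so $\varphi(\pi^{(j)})\subseteq\pi^{(j+1)}$.
\end{proof}

Now let $\psi:K\to X$ send vertices to vertices and edges to walks, possibly empty, and assume that $\psi$ is injective on fundamental groups. Such a map exists whenever $X$ has rank at least two. Let $\ell_n(e)$ be the length of the walk $\psi\varphi^n(e)$, without cancellation, and put $T_n=\sum_e\ell_n(e)$.

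\begin{theorem}\label{thm:upper}
For all $n\ge0$,
\[
g_n(X)\le\tfrac12T_n,\qquad g_{n+1}(X)\le2\bigl(T_n-\max_e\ell_n(e)\bigr),\qquad T_{n+2}=2T_{n+1}+4T_n.
\]
In particular, $g_n(X)=O\bigl((1+\sqrt5)^n\bigr)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:phi}, $\psi\varphi^n$ sends each of the four triangles of $K$ to a nontrivial element of $\pi_1(X)^{(n)}$. The four lengths add up to $2T_n$, which gives the first bound. For any edge $e$, the graph $K-e$ is a theta graph. Its hexagon is sent to a nontrivial element of $\pi_1(X)^{(n+1)}$ of length $2(T_n-\ell_n(e))$, which gives the second bound.

Put $t_n=\ell_n(pq)+\ell_n(rs)$ and $u_n=T_n-t_n$. In (\ref{eq:map}), the images of $pq$ and $rs$ together use each of the other four edges once. The images of those four edges together use $pq$ and $rs$ four times each and every other edge twice. Hence
\[
t_{n+1}=u_n,\qquad u_{n+1}=4t_n+2u_n.
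\]
The characteristic polynomial is $\xi^2-2\xi-4$, whose largest root is $1+\sqrt5$.
\end{proof}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.2}
\caption{Lengths $\ell_n(e)$ and the Resulting Bounds on $g_{n+1}(X)$}
\label{table:len}
\centering
\begin{tabular}{|c|c||c|c|c|c|c|c||c|c|}
\hline
$X$&$n$&$pq$&$rs$&$qr$&$ps$&$pr$&$qs$&$T_n$&Bound\\
\hline\hline
Four parallel edges&0&0&0&1&1&1&1&4&6\\
&1&2&2&2&2&2&2&12&20\\
&2&4&4&6&6&10&10&40&60\\
&3&16&16&24&16&28&28&128&200\\
\hline
Square grid&0&2&0&3&1&3&1&10&14\\
&1&4&4&6&6&4&8&32&48\\
&2&10&14&16&16&26&22&104&156\\
\hline
\end{tabular}
\end{table}

\begin{theorem}
The four constants in Theorem \ref{thm:ten} are best possible.
\end{theorem}
\begin{proof}
Let $X$ consist of two vertices joined by four edges, so that $g_0(X)=2$. Let $\psi$ contract $pq$ and $rs$, which is a homotopy equivalence from $K$ to $X$. Theorem \ref{thm:upper} gives the bounds $6,20,60,200$ in Table \ref{table:len}, and these meet Theorem \ref{thm:ten}.
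\end{proof}

This graph is the Cayley graph of $F$ modulo the words of even length. So the constants are also best possible for normal subgroups of $F$, the setting of \cite{ET}.

\begin{example}\label{ex:grid}
Let $X$ be the square grid, with $a$ horizontal and $b$ vertical. Then $\pi_1(X)=F^{(1)}$ and $g_n(X)=\beta(n+1)$. Send $r,s$ to $(0,0)$, $p$ to $(-1,0)$, and $q$ to $(0,-1)$. Let $\psi(rs)$ be empty, and put
\[
\psi(sp)=a^{-1},\quad\psi(sq)=b^{-1},\quad\psi(pq)=b^{-1}a,\quad\psi(rp)=ba^{-1}b^{-1},\quad\psi(rq)=ab^{-1}a^{-1}.
\]
This map contracts one edge and embeds the quotient as three unit squares forming an L. Hence it is injective on fundamental groups. Its lengths are listed in Table \ref{table:len}.
\end{example}

\section{Rank-Three Subgraphs of Abelian Lifts}\label{sec:three}

Theorem \ref{thm:ten} gives $\rho\ge\sqrt{10}=3.162\ldots$. Although it is sharp for four lifts, it cannot stay sharp indefinitely. To show this, we carry a weighted bound for subgraphs of rank three through the lifts. Throughout this section, graphs have maximum degree at most three, a property preserved by lifting.

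\subsection{Sparse Graphs}

A \emph{branch} of a finite graph of minimum degree at least two is a maximal path whose inner vertices have degree two. A component which is a cycle counts as one branch. A \emph{necklace} consists of two disjoint cycles joined by two disjoint paths, called \emph{links}. Its four cycles through the links are called \emph{long}.

A graph of rank three and minimum degree at least two is of one of three types: a subdivided $K_4$, a necklace, or a graph which is disconnected or has a bridge. A graph of the third type contains edge-disjoint subgraphs of ranks one and two. A \emph{rim} is a subdivided $4$-cycle of a subdivided $K_4$, or the union of the two disjoint cycles of a necklace.

Fix $\lambda=3.18$, $\kappa=\lambda-3=0.18$, and
\[
c_3=\frac3\lambda=0.9433\ldots,\qquad c_2=\frac6{\lambda^2-2}=0.7396\ldots,\qquad c_1=\frac{2c_2}\lambda=0.4651\ldots.
\]
These constants satisfy $2c_3+c_1=\lambda c_2$ and
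\begin{equation}\label{eq:num}
2.36c_1+2.82c_2=3.183\ldots>\lambda.
\end{equation}

\begin{definition}\label{def:sparse}
A graph $X$ is \emph{$\sigma$-sparse} if $v_1(X)\ge c_1\sigma$, $v_2(X)\ge c_2\sigma$, and every subdivided $K_4$ or necklace $\Gamma\subseteq X$, with any rim $B$, satisfies
\begin{equation}\label{eq:rim}
|\Gamma|+\kappa|\Gamma\setminus B|\ge\sigma.
\end{equation}
\end{definition}

Every graph is $1$-sparse. In the rest of this section, $X$ is $\sigma$-sparse and all lengths are measured in units of $\sigma$.

\begin{lemma}\label{lem:even}
We have $v_3(X)\ge c_3$ and $v_4(X)\ge\frac98c_3$. Moreover, if $G\subseteq X$ has rank at least three and $D\subseteq G$ is a union of disjoint cycles, possibly empty, then
\begin{equation}\label{eq:even}
\lambda|D|+4|G\setminus D|\ge\lambda.
\end{equation}
\end{lemma}
\begin{proof}
For a subdivided $K_4$, averaging (\ref{eq:rim}) over the three rims gives $|G|\ge1/(1+\kappa/3)=c_3$. For a necklace, $(1+\kappa)|G|\ge1+2\kappa c_1$, so $|G|>0.98$. For the third type, $|G|\ge c_1+c_2>1.2$. This proves the bound on $v_3$. A smallest subgraph of rank four has at most nine branches, and deleting the longest leaves rank three. This proves the bound on $v_4$.

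If $D$ has at least three cycles, then $|D|\ge3c_1>1$ and (\ref{eq:even}) holds. Otherwise, delete edges outside $D$ until $G$ has rank three and minimum degree at least two. The third type is settled by $|G|>1.2$. If $D$ lies in a rim, then (\ref{eq:even}) follows from (\ref{eq:rim}) and $\lambda(1+\kappa)<4$. Two possibilities remain.

If $D$ is a triangle of a subdivided $K_4$, the other three triangles give $|D|+2|G\setminus D|\ge3c_1$. The left side of (\ref{eq:even}) equals
\[
2.36|G|+0.82\bigl(|D|+2|G\setminus D|\bigr)\ge2.36c_3+2.46c_1>3.3.
\]
If $D$ is a long cycle of a necklace, let $y$ be the total length of the links. Then $|G|\ge2c_1+y$ and $y+|G\setminus D|\ge c_1$. The left side of (\ref{eq:even}) is $\lambda|G|+0.82|G\setminus D|\ge(2\lambda+0.82)c_1>3.3$.
\end{proof}

\begin{lemma}\label{lem:hex}
Every cycle of $X^{(1)}$ of length less than $4c_1$ projects to the hexagon of a theta subgraph of $X$.
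\end{lemma}
\begin{proof}
Since $2c_3>4c_1$, the support of the projection has rank two. It does not contain two edge-disjoint cycles, so it is a theta graph. Since $2c_2+2c_1>4c_1$, no cycle of the support has all its edges used four or more times. Lemma \ref{lem:comm} applies.
\end{proof}

A \emph{lasso} is a walk $SC\bar S$, where $C$ is a cycle and the \emph{stick} $S$ is a nonempty path meeting $C$ only at its last vertex, the \emph{foot}. Cutting a hexagon at the two passages through an inner vertex of one of the three paths splits it into two lassos around the cycle formed by the other two paths.

\begin{lemma}\label{lem:lasso}
Let $H$ and $H^*$ be distinct cycles of $X^{(1)}$ which project to hexagons. Let $P$ be a maximal common path whose projection uses some edge twice. Then $P$ projects to a lasso $SC\bar S$. The rest of $H$, read between the same endpoints, projects to a lasso around the same oriented cycle $C$.
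\end{lemma}
\begin{proof}
Consider the part of the projection of $P$ from the first use of the repeated edge to the second. In a hexagon, such a stretch is a lasso $S_0C\bar S_0$. Here $S_0$ is a final segment of one path of the theta graph, and $C$ is formed by the other two paths. The two theta graphs are therefore $C\cup Z$ and $C\cup Z^*$, where the paths $Z$ and $Z^*$ both end with $S_0$.

If $Z=Z^*$, the two hexagons agree from this stretch onward, and so $H=H^*$. Hence $Z\ne Z^*$, and their longest common final segment $S$ starts at an inner vertex of both. The two hexagons agree along $SC\bar S$ and separate at both of its ends. Thus $P$ projects to $SC\bar S$, and the remainder of the hexagon is a lasso as stated.
\end{proof}

\subsection{Sparseness of the Lift}

\begin{theorem}\label{thm:sparse}
If $X$ has maximum degree at most three and is $\sigma$-sparse, then $X^{(1)}$ is $\lambda\sigma$-sparse.
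\end{theorem}
\begin{proof}
Lemma \ref{lem:basic} gives $v_1(X^{(1)})\ge2c_2=\lambda c_1$. By Theorem \ref{thm:theta} and Lemma \ref{lem:even},
\[
v_2(X^{(1)})\ge\min\{2c_3+c_1,\;3c_2+c_1,\;c_3+2c_2\}=\lambda c_2.
\]
Let $\Gamma\subseteq X^{(1)}$ be a subdivided $K_4$ or a necklace with rim $B$. Put $A=\Gamma\setminus B$ and $\Phi=|\Gamma|+\kappa|A|$. It remains to prove that $\Phi\ge\lambda$.

\medskip\noindent\textit{1) Reduction to hexagonal faces:}
Draw $\Gamma$ in the plane with face cycles $H_1,\ldots,H_4$. For a subdivided $K_4$, let $H_1,H_2$ be the faces containing one of the two branches of $A$. For a necklace, let them be the two disjoint cycles. In both cases,
\[
\sum_i|H_i|=2|\Gamma|,\qquad\bigl||H_1|+|H_2|-|H_3|-|H_4|\bigr|\le2|A|.
\]
Every face has length at least $2c_2$. If some face has length at least $4c_1$, then (\ref{eq:num}) gives
\[
\Phi\ge\frac{1+\kappa}2(4c_1+2c_2)+\frac{1-\kappa}2\,4c_2=2.36c_1+2.82c_2>\lambda.
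\]
By Lemma \ref{lem:hex}, we may therefore assume that each $H_i$ projects to the hexagon of a theta graph $\Theta_i$. Each of the six cycles of a necklace is a face in some drawing, so we may assume that all six project to hexagons.

Let $G=\bigcup_i\Theta_i$. For an edge $e$ of $G$, let $m(e)$ be the number of edges of $\Gamma$ above $e$. Let $w(e)$ be $m(e)$ plus $\kappa$ times the number of those edges which lie in $A$. Then $\Phi=\sum_ew(e)$, where the sum is in units of $\sigma$.

Every edge of $\Gamma$ lies on two faces, and a hexagon uses each of its edges twice. Hence $m(e)\in\{2,3,4\}$ is the number of indices $i$ with $e\in\Theta_i$.
\begin{itemize}
\item If $m(e)=2$, call $e$ \emph{light}. Its two uses lie on the same two faces, hence on a single branch or on the links of a necklace.
\item If $m(e)=3$, each of three faces contains two uses, so each pair of these faces shares exactly one use. In a subdivided $K_4$, the uses lie on three branches at a vertex. In a necklace, the three faces must include both long faces. In either case exactly one use lies in $A$, and $w(e)=\lambda$.
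\item If $m(e)=4$, then $w(e)\ge4$.
\end{itemize}
Let $Y$ be the subgraph formed by the edges which are not light.

\medskip\noindent\textit{2) The graph $G$ has rank two:}
Delete the longest of the six branches of $\Gamma$. What remains contains a theta graph or two disjoint cycles. By Lemmas \ref{lem:basic} and \ref{lem:ranktwo}, it has length at least $3c_2+c_1$. Hence $\Phi\ge\frac65(3c_2+c_1)>3.22$.

\medskip\noindent\textit{3) The graph $Y$ has rank at least three:}
If $G$ has rank at least four, then Lemma \ref{lem:even} gives
\[
\Phi\ge\lambda|Y|+2|G\setminus Y|=1.18|Y|+2|G|\ge\bigl(1.18+\tfrac94\bigr)c_3>3.23.
\]
Otherwise $G$ has rank three. Every edge of $G$ lies on a cycle, so $Y=G$, and $G$ is a subdivided $K_4$ or a necklace. Each $\Theta_i$ omits exactly one branch of $G$, and this branch is not a link. The four omitted branches are distinct because no edge is light. We have $w=\lambda$ on them and $w\ge4$ elsewhere. If they form a rim, then (\ref{eq:even}) gives $\Phi\ge\lambda$.

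If they do not, then $G$ is a subdivided $K_4$ and the other two branches are adjacent. Let $t$ be their total length. The triangle containing them and the theta graph omitting the third side of that triangle give $|G|+t\ge c_1+c_2$. Therefore
\[
\Phi\ge\lambda|G|+0.82t\ge2.36c_3+0.82(c_1+c_2)>3.21.
\]
From now on, $G$ has rank at least three and $Y$ has rank at most two. In particular, light edges exist.

\medskip\noindent\textit{4) The graph $\Gamma$ is a subdivided $K_4$:}
Call a branch \emph{special} if it uses a light edge. By Lemma \ref{lem:lasso}, a special branch projects to a lasso, with its light edges on the stick. The other two branches of either face through it together project to a second lasso. The first edge of this second lasso recurs only as its last edge, so neither of those two branches projects to a lasso. Thus there is either one special branch or a pair of opposite ones.

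Suppose that $P$ is the only special branch, and that it projects to $SC\bar S$. The theta graph obtained by deleting $P$ projects onto a subgraph $G_1$ of $Y$. Since $G_1$ is the union of two of the $\Theta_i$ and has rank two, it is a theta graph. It contains $C$ by Lemma \ref{lem:lasso}, so $G\setminus G_1\subseteq S$. Lemma \ref{lem:ranktwo} gives
\[
\Phi\ge(3|G_1|+c_1)+(|C|+2|G\setminus G_1|)\ge c_2+2c_3+2c_1>3.5.
\]

Suppose next that there are two special branches, projecting to $SC\bar S$ and $S'C'\bar S'$. The other four branches form a cycle. Its projection is an abelian-forcing walk whose support $G_0$ lies in $Y$ and contains $C$ and $C'$. Hence $m(e)$ is odd exactly on the symmetric difference $D$ of $C$ and $C'$, which is a union of disjoint cycles. On $G_0\setminus D$ we have $m(e)=4$. We may assume that $|S\setminus G_0|\le|S'\setminus G_0|$. Then
\[
\Phi\ge\lambda|D|+4|G_0\setminus D|+2|S\setminus G_0|+2|S'\setminus G_0|\ge\lambda|D|+4|(G_0\cup S)\setminus D|.
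\]
The graph $G_0$ has rank at least two. A light edge of $S$ is outside $G_0$ and lies on a cycle of some $\Theta_i\subseteq G_0\cup S$. So $G_0\cup S$ has rank at least three, and (\ref{eq:even}) gives $\Phi\ge\lambda$.

\medskip\noindent\textit{5) The graph $\Gamma$ is a necklace:}
Let $P_1,P_2$ be the branches of $H_1$, and let $P_3,P_4$ be those of $H_2$. If none of them uses an edge twice, then $\Theta_1,\Theta_2\subseteq Y$, and so $\Theta_1=\Theta_2$. In this case
\[
\Phi\ge4|\Theta_1|+2|G\setminus\Theta_1|\ge2c_2+2c_3>3.3.
\]

Otherwise, we may assume that $P_1$ uses an edge twice. Apply Lemma \ref{lem:lasso} to the three cycles through $P_1$. All four paths in $\Gamma$ between the ends of $P_1$ project to lassos around the same oriented cycle $C$. Denote the sticks of $P_1,P_2$ by $S_1,S_2$. The other two sticks are distinct, and their common initial segment $M$ is the projection of a link. Write them as $MS_3$ and $MS_4$. The other link projects to $\bar M$. With $R=|C|$ and $L=\sum_i|S_i|$, we obtain
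\[
\Phi=4R+2L+2.36|M|.
\]
All six cycles of $\Gamma$ project to hexagons, which use each edge only twice. Hence $C,M,S_1,\ldots,S_4$ are pairwise edge-disjoint. As degrees are at most three, they form the cycle $C$ together with a tree whose four leaves are distinct feet on $C$.

Suppose that the feet of $S_1,S_2$ are consecutive on $C$. Consider the four cycles formed by an arc of $C$ between consecutive feet and the corresponding path in the tree. They give $R+2L+2|M|\ge4c_1$. Since $R\ge c_1$, we have $\Phi\ge7c_1>3.25$.

In the remaining case, the feet of $S_1,S_2$ alternate with those of $S_3,S_4$, and the graph is a subdivided $K_{3,3}$. The theta graphs $C\cup S_1\cup S_2$ and $C\cup S_3\cup S_4$ give $2R+L\ge2c_2$. Deleting a foot with its three branches also leaves a theta graph, and summing over the four feet gives $2R+3L+4|M|\ge4c_2$. By (\ref{eq:num}),
\[
\Phi=0.59(2R+3L+4|M|)+0.23(2R+L)+2.36R\ge2.82c_2+2.36c_1>\lambda.\qedhere
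\]
\end{proof}

\section{Shortest Words in the Derived Series and Laws for Solvable Groups}\label{sec:words}

\subsection{Growth Rate}

\begin{theorem}\label{thm:main}
For all $n\ge1$,
\[
0.23\cdot3.18^{\,n}\le\beta(n)\le1.55\,(1+\sqrt5)^n.
\]
In particular, $3.18\le\rho\le1+\sqrt5$.
\end{theorem}
\begin{proof}
Let $X$ consist of two vertices joined by three edges. It is $1$-sparse, so Theorem \ref{thm:sparse} gives $g_n(X)\ge c_1\lambda^n$. The group $\pi_1(X)\cong F$ has a basis of closed walks of length two. Hence $g_n(X)\le2\beta(n)$, which proves the lower bound.

By Theorem \ref{thm:upper} and Example \ref{ex:grid}, $\beta(n)\le T_{n-1}/2$ with $T_0=10$ and $T_1=32$. The inequality $T_{n-1}/2\le1.55(1+\sqrt5)^n$ holds for $n=1,2$. Both sides satisfy the recurrence of Theorem \ref{thm:upper}, whose coefficients are positive, so the inequality holds for all $n$.
\end{proof}

In the notation of \cite{ET}, the exponent $\log_2\rho$ is now between $1.669$ and $1.695$, instead of between $1.584$ and $1.833$. Free groups of finite rank at least two embed in one another, and an embedding increases word length by at most a constant factor. Hence $g_n(X)^{1/n}\to\rho$ for every finite connected graph $X$ of rank at least two.

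\begin{example}
In the square grid, a subgraph of rank two or three has that many bounded faces, and their union has perimeter at least $6$ or $8$, respectively. Counting face boundaries gives $v_2\ge7$ and $v_3\ge10$. With $v_1=4$, Theorem \ref{thm:theta} and Lemma \ref{lem:basic} give $\beta(3)\ge48$. By Table \ref{table:len}, $\beta(3)=48$ and $\beta(4)\le156$. The construction in \cite{ET} gives $50$ and $178$. As we recall it, \cite{CEJ} already contains the upper bounds $48$ and $168$, so no priority is claimed for the word of length $48$.
\end{example}

\subsection{Laws for Finite Solvable Groups}

Thom \cite{T} constructed a law of length $O((\log N)^{9/2})$ for all solvable groups of order at most $N$. Elkasapy \cite{E} lowered the exponent to $4.330\ldots$. Inserting Theorem \ref{thm:main} into Thom's argument lowers it further.

\begin{theorem}
Put $\tau=(1+\sqrt5)/2$ and $\delta=\log_\tau2+5\log_9(1+\sqrt5)=4.112\ldots$. There is a nontrivial word in $F$ of length $O((\log N)^\delta)$ which is a law for every solvable group of order at most $N$.
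\end{theorem}
\begin{proof}
Let $\mathcal G$ be such a group. Its Fitting subgroup $\mathcal N$ is nilpotent and is the intersection of the centralizers of the chief factors. These factors are vector spaces of dimension at most $\log_2N$. By Newman \cite{N}, a solvable linear group of degree $d$ has derived length at most $5\log_9d+O(1)$. Hence $\mathcal G/\mathcal N$ has derived length at most $5\log_9\log_2N+O(1)$. Theorem \ref{thm:main} gives a law $w_1$ for all these quotients, of length $O((\log N)^{5\log_9(1+\sqrt5)})$.

By \cite{E}, the nilpotent groups of order at most $N$ have a common nontrivial law $w_2$ of length $O((\log N)^{\log_\tau2})$. Choose a generator $c$ which does not commute with $w_1$. Then $w_1$ and $cw_1c^{-1}$ generate a free group of rank two. The word $w_2(w_1,cw_1c^{-1})$ is therefore nontrivial, is a law for $\mathcal G$, and has the stated length.
\end{proof}

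\section{Conclusions}\label{sec:concl}

Short words in the derived series were studied by following the subgraphs which induce inevitable cycles through successive abelian lifts. A self-map of $K_4$ gives words of length $O((1+\sqrt5)^n)$ in $F^{(n)}$, and a weighted bound for subgraphs of rank three shows that the length must be at least a constant times $3.18^n$. Consequently, neither bound of Elkasapy and Thom for the derived series is sharp. The optimal girth multipliers for one to four lifts are $3$, $10$, $30$, and $100$.

Whether $\rho=1+\sqrt5$ remains open. The lower-bound argument is limited by (\ref{eq:num}), which is needed for faces that are not hexagons and for necklaces lying above a subdivided $K_{3,3}$. Closing the gap by this method would require a bound for subgraphs of rank four as well.

\end{document}
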